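\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\fvar}{\mathsf{fvar}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\inh}{\mathsf{inh}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\cia}{\mathsf{cia}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\wone}{\mathsf{W}[1]}
\newcommand{\cowone}{\mathsf{coW}[1]}
\newcommand{\peval}{\textnormal{p-\textsc{Eval}}}
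\newcommand{\cstar}{\textup{(c$^*$)}}
\newcommand{\tractbox}[2]{\par\medskip\noindent
 \fbox{\begin{minipage}{\dimexpr\textwidth-8pt\relax}
 \textbf{Tractability condition (#1):} #2\end{minipage}}\par\medskip}

\title{On tractable simple pattern trees:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Well-designed pattern trees model SPARQL queries with optional parts.
The main theorem of Mengel and Skritek (arXiv:1712.08939) states that a class
of simple well-designed pattern trees with projection is fixed-parameter
tractable exactly if it satisfies three conditions (a), (b), and (c).

We give a short proof of this dichotomy, with one unavoidable correction.
We exhibit a tractable class that violates (c), so the statement as printed is
false unless $\FPT=\wone$. It becomes true when (c) is applied only to certain
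atoms, which we call live. Our proof consists of one greedy argument and two
direct reductions, and it uses neither cores nor results on quantified
conjunctive queries. The sufficiency of the original conditions and the
necessity of (a) and (b) follow unchanged.
\end{abstract}

\section{Introduction}

The \textsf{OPTIONAL} operator of SPARQL lets a query return a partial answer
when the data does not support a complete one. Most theoretical work on it
concerns the well-designed queries of P\'erez, Arenas, and
Gutierrez~\cite{PAG}, which can be written as trees of conjunctive queries
called \emph{pattern trees}~\cite{LPPS}. Without projection, the tractable
classes of well-designed queries are known~\cite{Romero}. With projection,
sufficient conditions for tractability were found in~\cite{BPS,KPS}.

Mengel and Skritek~\cite{MS} sought the exact boundary in the presence of
projection for \emph{simple} pattern trees, in which no relation symbol is
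repeated. Their main result, the last theorem of~\cite[Section~5]{MS}, is the
following. If $\FPT\ne\wone$, then evaluation for a decidable class of simple
well-designed pattern trees of bounded arity is in $\FPT$ if and only if three
conditions (a), (b), and (c) hold. Their proof has one reduction per condition.
It relies on a dichotomy for an extension problem, on Grohe's theorem about
cores~\cite{Grohe}, and on a lower bound of Chen and Dalmau~\cite{CD} for
quantified conjunctive queries.

The purpose of this paper is to establish the dichotomy with much less.
It cannot be established verbatim, since condition (c) is not necessary.
We therefore replace (c) by a weaker condition \cstar, and characterize
tractability for the same classes under the same assumption. All our comparisons
refer to the text of~\cite{MS}. The work later appeared as~\cite{MS2}, whose
full text we have not been able to consult. The separate results of~\cite{MS}
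on projection-free trees are not treated here.

Several ingredients are borrowed. Interface components and the outline of the
algorithm come from~\cite{KPS,MS}. Forcing all new variables of a component to
carry one common value is a device from~\cite{MS}, and related simulations of
constraints by quantified subformulas appear in~\cite{CD,Chen}.
Lemma~\ref{lem:grid} is a version of the grid reduction of Grohe, Schwentick, and
Segoufin~\cite{GSS}. Discarding the atoms that are not live is analogous to
removing barren nodes from a Bayesian network~\cite{Shachter}.

\medskip\noindent
\textbf{Summary of results and organisation.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:nogood} recalls
the one hard problem that we use. Section~\ref{sec:proj} contains the following.
\begin{itemize}
\item \emph{A counterexample.} There is a tractable class that violates (c)
 (Proposition~\ref{prop:counter}). This is independent of the other proofs.
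\item \emph{A description of the answers.} An answer is certified by satisfying
 the live atoms and blocking certain components (Lemma~\ref{lem:cut}).
 This lemma gives the algorithm and half of the main reduction.
\item \emph{The characterization.} Tractability is equivalent to (a) and \cstar{}
 (Theorem~\ref{thm:main}). In our reduction, a component guesses a violated
 constraint instead of copying its whole interface. The size of the interface
 then plays no role, and (b) needs no reduction of its own.
\end{itemize}
Section~\ref{sec:concl} relates the result to the original statement.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs.}
A \emph{subtree} of a rooted tree always contains the root. A \emph{child} of a
subtree $U$ is a node outside $U$ whose parent is in $U$. Recall that treewidth
does not increase when passing to subgraphs, that it is $k-1$ for the
$k$-clique, and that it is $k$ for the $k\times k$ grid ($k\ge2$).

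\begin{theorem}[Excluded Grid Theorem~\cite{RS}]\label{thm:grid}
A class of graphs of unbounded treewidth contains, for every $k$, a graph with
the $k\times k$ grid as a minor.
\end{theorem}

\noindent
\textbf{Atoms and conjunctive queries.}
An atom has the form $R(\vec v)$ for a tuple $\vec v$ of variables. A mapping
$\nu$ \emph{satisfies} it in a database $\D$ if $\nu(\vec v)\in R^{\D}$. The
\emph{Gaifman graph} of a set $\calA$ of atoms has the vertex set $\var(\calA)$
and joins two variables if they occur in a common atom. Two mappings are
\emph{compatible} if they agree wherever both are defined. We use the standard
dynamic programming on tree decompositions.

\begin{theorem}[see~\cite{Freuder,FG}]\label{thm:dp}
Fix $c$. Given $\calA$, $\D$, and a mapping $\nu$ such that the Gaifman graph of
$\calA$ has treewidth at most $c$ after deleting $\dom(\nu)$, one can decide in
polynomial time whether some extension of $\nu$ satisfies $\calA$ in $\D$.
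\end{theorem}

\noindent
\textbf{Pattern trees.}
A \emph{well-designed pattern tree} (wdPT) $p=(T,\lambda,\calX)$ consists of a
rooted tree $T$, a set $\lambda(t)$ of atoms for each node $t$, and a set $\calX$
of \emph{free} variables, such that the nodes containing any given variable are
connected in $T$. Variables outside $\calX$ are \emph{existential}. For a subtree
$U$, we write $\lambda(U)$, $\var(U)$, and $\fvar(U)$ for its atoms, variables,
and free variables.

A variable $y$ is \emph{new} at the topmost node $t$ containing it, and
\emph{old} at all other nodes containing it. We write $\intro(y)$ for the set of
atoms of that node $t$ in which $y$ occurs. Note that a child of a subtree $U$
shares with $U$ exactly its old variables.

A wdPT is \emph{simple} if no relation symbol occurs twice in it. For a simple
wdPT we may thus define a database by declaring, independently for each atom,
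which mappings of its variables satisfy it. As in the proofs of~\cite{MS}, every
class of wdPTs is assumed to have bounded arity.

\medskip\noindent
\textbf{Semantics.}
A \emph{partial solution} of $p$ over $\D$ is a pair $(U,\eta)$ of a subtree $U$
and a mapping $\eta\colon\var(U)\to\dom(\D)$ satisfying $\lambda(U)$. It
\emph{extends to} a child $t$ of $U$ if some extension of $\eta$ satisfies
$\lambda(t)$. It is \emph{maximal} if it extends to no child. The set $p(\D)$ of
answers consists of the restrictions $\eta|_{\calX}$ for all maximal $(U,\eta)$.

\medskip\noindent
\textbf{Parameterized complexity.}
For a class $\calP$ of wdPTs, the problem $\peval(\calP)$ asks, given
$p\in\calP$, $\D$, and $\mu$, whether $\mu\in p(\D)$. The parameter is $|p|$.
Deciding whether a graph $H$ has a $k$-clique is $\wone$-complete for the
parameter $k$, see~\cite{FG}. Since $\FPT$ is closed under complement, no
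$\wone$-hard or $\cowone$-hard problem is in $\FPT$ unless $\FPT=\wone$.

\section{The Nogood Problem}\label{sec:nogood}

Both of our reductions pass through binary constraint satisfaction, which we
describe by forbidden assignments. A \emph{nogood instance} $(G,B,N)$ consists
of a graph $G$, a finite set $B$ with a distinguished element $\bot$, and a set
$N$ of \emph{nogoods}. A nogood is a mapping into $B$ whose domain is a single
vertex or the two ends of an edge of $G$. We require $y\mapsto\bot$ to be a
nogood for every vertex $y$. A mapping, with any domain, is \emph{clean} if it
extends no nogood. A \emph{solution} of the instance is a clean mapping
$V(G)\to B$.

\begin{lemma}[cf.~\cite{GSS}]\label{lem:grid}
Given $k\geq 2$, a graph $G$ with a $k\times k$ grid minor, and a graph $H$, one
can construct a nogood instance $(G,B,N)$ that has a solution if and only if $H$
has a $k$-clique. This takes time $f(|G|)\cdot|H|^{O(1)}$ for a computable
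function $f$.
\end{lemma}
\begin{proof}
Find branch sets $M_{ij}$ of the minor by exhaustive search, and let
$B=V(H)^2\cup\{\bot\}$. The nogoods forbid $\bot$ and all violations of the
following rules. A vertex of $M_{ij}$ takes a value $(u,v)$ with $u=v$ if $i=j$,
and with $uv\in E(H)$ if $i\ne j$. Adjacent vertices of $M_{ij}$ and $M_{i'j'}$
agree in the first coordinate if $i=i'$, and in the second if $j=j'$.

All rows $\bigcup_j M_{ij}$ and columns $\bigcup_i M_{ij}$ are connected. So for
every solution there are vertices $u_i,v_j$ such that it has the value
$(u_i,v_j)$ throughout $M_{ij}$. Then $u_i=v_i$, and $u_1,\dots,u_k$ form a
clique. Conversely, given a clique $u_1,\dots,u_k$, map $M_{ij}$ to $(u_i,u_j)$
and all remaining vertices to $(u_1,u_1)$.
\end{proof}

\section{Pattern Trees with Projection}\label{sec:proj}

Throughout this section, $\calP$ is a decidable class of simple wdPTs. We begin
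with the notions from~\cite{KPS,MS} that are needed to state the conditions.

\begin{definition}[Relevant nodes, components]
Let $t$ be a node other than the root. It is \emph{relevant} if some free
variable is new at $t$ or at a descendant of $t$. Link two atoms of $\lambda(t)$
if they share a variable that is new at $t$. The connected components of
$\lambda(t)$ under these links are the \emph{(interface) components} of $t$.

For a component $\calS$, let $G_\calS$ be its Gaifman graph restricted to its
new variables. Let $\inh(\calS)$ be the set of its old existential variables, and
let $\cia(\calS)$ be an atom with a fresh relation symbol and the variables
$\inh(\calS)$. A mapping defined on all old variables of $\calS$ \emph{blocks}
$\calS$ if its restriction to them has no extension satisfying $\calS$.
\end{definition}

Distinct components of $t$ share no new variable. Hence a partial solution fails
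to extend to a child $t$ if and only if it blocks some component of $t$.

In~\cite{MS}, conditions (a) and (c) are phrased with \emph{extension cores},
which are obtained by fixing some variables, taking the core, and deleting the
fixed variables. A set of atoms without repeated relation symbols is its own
core, so only the deletion has an effect. We state the conditions in this
equivalent form.

\tractbox{a}{The graphs $G_\calS$, for all components $\calS$ of relevant nodes
of trees in $\calP$, have bounded treewidth.}

\begin{lemma}\label{lem:a}
If $\calP$ violates \textup{(a)}, then $\peval(\calP)$ is $\cowone$-hard.
\end{lemma}
\begin{proof}
Given $(H,k)$, search $\calP$ for a tree $p$ with a relevant node $t$ and a
component $\calS$ of $t$ such that $G_\calS$ has a $k\times k$ grid minor. By
Theorem~\ref{thm:grid} the search ends, after a time computable from $k$. Let
$(G_\calS,B,N)$ be the instance of Lemma~\ref{lem:grid}. Define $\D$ with domain
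$B$ so that the atoms of $\calS$ are satisfied exactly by the clean mappings of
their variables, and all other atoms by all mappings. Each relation has
polynomial size because the arity is bounded. Let $T'$ be $T$ without $t$ and its
descendants, and let $\mu$ be constantly $\bot$ on $\fvar(T')$.

A partial solution always extends to a child other than $t$. It extends to the
child $t$ exactly if the nogood instance has a solution, since the domain of each
nogood lies within an atom of $\calS$. If there is no solution, the constant
mapping $\bot$ on $\var(T')$ is therefore maximal, and $\mu\in p(\D)$. If there
is one, every maximal partial solution covers all of $T$. As $t$ is relevant, it
then assigns a free variable outside $\dom(\mu)$, and $\mu\notin p(\D)$.
\end{proof}

The other two conditions concern the places at which an answer can stop.

\begin{definition}[Cuts]
A \emph{cut} $\sigma$ of $p$ consists of a subtree $T'$ and one component
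$\calS_t$ of each relevant child $t$ of $T'$. We call these children the
\emph{border nodes}, and the $\calS_t$ the \emph{stop components}.
\end{definition}

\tractbox{b}{The sets $\inh(\calS)$, for all components $\calS$ of relevant nodes
of trees in $\calP$, have bounded size.}
\tractbox{c}{The Gaifman graphs of
$\lambda(T')\cup\{\cia(\calS_t)\mid t\text{ a border node}\}$ with the free
variables deleted, for all cuts of trees in $\calP$, have bounded treewidth.}

Condition (c) asks for too much, even when all nodes below the root are relevant
and each of them has a new variable.

\begin{proposition}\label{prop:counter}
There is a decidable class $\calP$ of simple wdPTs of arity two that violates
\textup{(c)} although $\peval(\calP)\in\FPT$.
\end{proposition}
\begin{proof}
For $v=(i,j)$, write $v'=(i+1,j)$ and $v''=(i,j+1)$. The root of $p_m$ has an
atom $P_v(y_v)$ for each $v\in\{1,\dots,m+1\}^2$. For each
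$v\in\{1,\dots,m\}^2$, the root has a child $t_v$, which in turn has a child
$s_v$, where
\[
 \lambda(t_v)=\{E_v(y_v,y_{v'}),\ K_v(y_{v''},w_v)\},\qquad
 \lambda(s_v)=\{A_v(y_v,z_v),\ C_v(y_{v''},z_v)\}.
\]
The free variables are the $z_v$. Let $\calP=\{p_m\mid m\ge2\}$.

Let $T'$ consist of the root and all $t_v$. Its border nodes are the $s_v$. Each
of them has a single component, whose old variables are $y_v$ and $y_{v''}$. The
graph in (c) thus has all edges $y_vy_{v'}$ and $y_vy_{v''}$. It contains the
$m\times m$ grid, so (c) fails.

Now let $\dom(\mu)\subseteq\calX$. By the semantics, $\mu\in p_m(\D)$ if and only
if some assignment to the variables of the root satisfies the root and, for each
$v\in\{1,\dots,m\}^2$, the formula
\begin{align*}
 &E_v(y_v,y_{v'})\wedge\exists w\,K_v(y_{v''},w)\wedge
   A_v(y_v,\mu(z_v))\wedge C_v(y_{v''},\mu(z_v))
   &&\text{if }z_v\in\dom(\mu),\\
 &\neg E_v(y_v,y_{v'})\vee\neg\exists w\,K_v(y_{v''},w)\vee
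   \neg\exists z\,\bigl(A_v(y_v,z)\wedge C_v(y_{v''},z)\bigr)
   &&\text{if }z_v\notin\dom(\mu).
\end{align*}
Try all of the at most $3^{m^2}$ ways to choose one disjunct from each formula of
the second kind. Each choice leaves a conjunction of unary and binary constraints
whose relations are computable in polynomial time. Every $v$ contributes at most
one of the edges $y_vy_{v'}$ and $y_vy_{v''}$. These edges form a forest, because
on a cycle a vertex $y_{(i,j)}$ with least $i+j$ would contribute both. So
Theorem~\ref{thm:dp} decides each choice in polynomial time.
\end{proof}

The reduction for (c) in~\cite{MS} assumes that $T'$ is the only subtree that can
witness the answer. However, a smaller subtree may have the same free variables.
In the example, \emph{violating} $E_v$ is as good a way to avoid $z_v$ as
satisfying $t_v$ and blocking $s_v$. We therefore keep an atom only if it is
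needed to reach a free variable or to supply values to a stop component.

\begin{definition}[Live atoms]
Let $\sigma$ be a cut with subtree $T'$. Its \emph{trunk} $T_0\subseteq T'$ is
the least subtree containing all nodes at which a variable of $\fvar(T')$ is new.
The set $\calL_\sigma$ of \emph{live} atoms is the least set such that
\begin{itemize}
\item[(L1)] $\lambda(T_0)\subseteq\calL_\sigma$, and
\item[(L2)] $\intro(y)\subseteq\calL_\sigma$ whenever $y$ occurs in
 $\calL_\sigma$ or in $\inh(\calS_t)$ for a stop component $\calS_t$.
\end{itemize}
Let $\calQ_\sigma=\calL_\sigma\cup\{\cia(\calS_t)\mid t\text{ a border node}\}$,
and let $G_\sigma$ be the Gaifman graph of $\calQ_\sigma$ with the free variables
deleted.
\end{definition}

\tractbox{c$^*$}{The graphs $G_\sigma$, for all cuts $\sigma$ of trees in
$\calP$, have bounded treewidth.}

The set $\lambda(T')$ obeys both rules, so $\calL_\sigma\subseteq\lambda(T')$.
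Moreover, $\var(\calL_\sigma)$ contains all old variables of the stop components:
the free ones by (L1), as $\fvar(T_0)=\fvar(T')$, and the existential ones by
(L2). The next lemma shows that the atoms which are not live can be ignored.

\begin{lemma}\label{lem:cut}
We have $\mu\in p(\D)$ if and only if there are a cut $\sigma$ with
$\fvar(T')=\dom(\mu)$ and an extension $\nu\colon\var(\calL_\sigma)\to\dom(\D)$
of $\mu$ that satisfies $\calL_\sigma$ and blocks all stop components.
\end{lemma}
\begin{proof}
If $(T',\eta)$ is maximal and $\eta|_\calX=\mu$, choose a blocked component of
each relevant child of $T'$, and restrict $\eta$ to $\var(\calL_\sigma)$.

Conversely, let $\sigma$ and $\nu$ be given. Consider the partial solutions
$(U,\eta)$ with $T_0\subseteq U$ and $\eta$ compatible with $\nu$. One of them is
$(T_0,\nu|_{\var(T_0)})$. Choose one with $U$ as large as possible. Since $\nu$
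blocks the stop components, $U$ contains no border node. Every free variable
outside $\fvar(T')$ is new at or below a border node, so $\eta|_\calX=\mu$.

It remains to show that $(U,\eta)$ is maximal. Suppose that $\eta$ extends to a
child $t$ of $U$. In this extension, overwrite every variable $y\in\dom(\nu)$
that is new at $t$ with the value $\nu(y)$. The result still extends $\eta$, and
it is compatible with $\nu$. An atom of $t$ without overwritten variables remains
satisfied. An atom of $t$ with an overwritten variable $y$ lies in $\intro(y)$.
It is thus live by (L2), and it is satisfied because $\nu$ satisfies it. Hence
$t$ can be added to $U$, contrary to the choice of $U$.
\end{proof}

We next show that all of $G_\sigma$ can be used to encode a hard problem. Outside
the trunk, a live atom may evade its constraints by giving its new variables the
value $\bot$. This value then propagates to a stop component, which detects it.

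\begin{lemma}\label{lem:c}
If $\calP$ violates \cstar, then $\peval(\calP)$ is $\wone$-hard.
\end{lemma}
\begin{proof}
Given $(H,k)$, search $\calP$ for a tree $p$ with a cut $\sigma$ such that
$G_\sigma$ has a $k\times k$ grid minor. Let $(G_\sigma,B,N)$ be the instance of
Lemma~\ref{lem:grid}. The new variables of the stop components will range over
$N$, and all other variables over $B$. We define $\D$ by declaring that a mapping
$\rho$ of the variables of an atom $\alpha$ satisfies $\alpha$ if and only if it
respects these ranges and the following holds.
\begin{enumerate}
\item If $\alpha\in\lambda(T_0)$, then $\rho$ is clean.
\item If $\alpha\in\calL_\sigma\setminus\lambda(T_0)$, then $\rho$ is clean or
 sends all new variables of $\alpha$ to $\bot$.
\item If $\alpha$ lies in a stop component $\calS_t$, then there is a nogood $n$
 with $\dom(n)\subseteq\inh(\calS_t)$ such that $\rho$ is compatible with $n$ and
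 sends all new variables of $\alpha$ to the value $n$.
\end{enumerate}
Nothing further is required for the remaining atoms. Each relation has polynomial
size because the arity is bounded. For a mapping $\eta$ that sends the old
variables of $\calS_t$ into $B$, we claim that
\begin{equation}\label{eq:block}
 \eta\text{ blocks }\calS_t
 \quad\Longleftrightarrow\quad \eta|_{\inh(\calS_t)}\text{ is clean.}
 \tag{$*$}
\end{equation}
Indeed, if $\eta|_{\inh(\calS_t)}$ extends a nogood $n$, then sending all new
variables to $n$ satisfies $\calS_t$. Conversely, suppose that some values of the
new variables satisfy $\calS_t$. Linked atoms use the same $n$ in item~3, so all
atoms of $\calS_t$ do. Each variable of $\dom(n)$ occurs in one of them, so
$\eta$ extends $n$.

Let $\mu$ be constantly $\bot$ on $\fvar(T')$. We show that $\mu\in p(\D)$ if and
only if the nogood instance has a solution. If $g$ is a solution, then $g\cup\mu$
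is clean. It thus satisfies $\calL_\sigma$ and, by~\eqref{eq:block}, blocks all
stop components. Lemma~\ref{lem:cut} gives $\mu\in p(\D)$.

For the converse, let $(U,\eta)$ be maximal with $\eta|_\calX=\mu$. Then
$T_0\subseteq U$. Every child of $U$ is a border node, since $\eta$ would extend
to any other child by sending its new variables to $\bot$. It follows that
$T'\subseteq U$. It also follows that $U$ contains no border node, for otherwise
it would contain all descendants of that node, and hence a free variable outside
$\dom(\mu)$. So each border node $t$ is a child of $U$, and $\eta$ blocks one of
its components. This can only be $\calS_t$, as the other atoms of $t$ are
unconstrained. By~\eqref{eq:block}, $\eta$ is clean on every $\inh(\calS_t)$.

Let $\calL'$ be the set of live atoms on whose variables $\eta$ is clean. It
obeys (L1) by item~1. To check (L2), let $y$ occur in $\calL'$ or in some
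$\inh(\calS_t)$. If $y\in\var(T_0)$, then
$\intro(y)\subseteq\lambda(T_0)\subseteq\calL'$. Otherwise $y$ is a vertex of
$G_\sigma$, so $\eta(y)\ne\bot$ by cleanness, and item~2 gives
$\intro(y)\subseteq\calL'$. Therefore $\calL'=\calL_\sigma$. The domain of every
nogood lies within a live atom or within some $\inh(\calS_t)$. Hence the
restriction of $\eta$ to $V(G_\sigma)$ is a solution.
\end{proof}

For the upper bound, we run the algorithm of~\cite{KPS,MS} on the live atoms only.

\begin{theorem}\label{thm:alg}
If $\calP$ satisfies \textup{(a)} and \cstar, then it satisfies \textup{(b)}, and
$\peval(\calP)\in\FPT$.
\end{theorem}
\begin{proof}
Let $c$ bound the treewidth in both conditions. Every component $\calS$ of a
relevant node $t$ is a stop component of some cut $\sigma$: take for $T'$ the
tree $T$ without $t$ and its descendants. Since $\inh(\calS)$ is a clique of
$G_\sigma$, we get $|\inh(\calS)|\le c+1$. This is (b).

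On input $(p,\D,\mu)$, do the following for every cut $\sigma$ with
$\fvar(T')=\dom(\mu)$.
\begin{enumerate}
\item For each stop component $\calS_t$, add to $\D$ a relation for
 $\cia(\calS_t)$ that holds exactly those $\rho\colon\inh(\calS_t)\to\dom(\D)$
 for which $\rho\cup\mu$ blocks $\calS_t$.
\item Accept if some extension of $\mu$ satisfies $\calQ_\sigma$ in the resulting
 database.
\end{enumerate}
Reject if no cut leads to acceptance. This is correct by Lemma~\ref{lem:cut}.
Step~1 makes at most $|\dom(\D)|^{c+1}$ tests per stop component. By
Theorem~\ref{thm:dp}, each of them takes polynomial time because of (a), and
step~2 takes polynomial time because of \cstar. The number of cuts is bounded by
a computable function of $|p|$.
\end{proof}

Lemmas~\ref{lem:a} and~\ref{lem:c} and Theorem~\ref{thm:alg} together prove the
dichotomy.

\begin{theorem}\label{thm:main}
Suppose that $\FPT\ne\wone$. For every decidable class $\calP$ of simple wdPTs of
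bounded arity, the following are equivalent.
\begin{enumerate}
\item $\calP$ satisfies \textup{(a)}, \textup{(b)}, and \cstar.
\item $\calP$ satisfies \textup{(a)} and \cstar.
\item $\peval(\calP)$ is in $\FPT$.
\end{enumerate}
\end{theorem}

\section{Relationship with the Original Statement and Conclusion}
\label{sec:concl}

We always have $\calL_\sigma\subseteq\lambda(T')$, with equality if $T'$ is its
own trunk. So (c) implies \cstar, and Theorems~\ref{thm:alg} and~\ref{thm:main}
give the following for the original conditions.

\begin{corollary}
Let $\calP$ be a decidable class of simple wdPTs of bounded arity. If
\textup{(a)}, \textup{(b)}, and \textup{(c)} hold, then $\peval(\calP)\in\FPT$.
Conversely, if $\peval(\calP)\in\FPT$ and $\FPT\ne\wone$, then \textup{(a)} and
\textup{(b)} hold, and \textup{(c)} holds for the cuts with $T'=T_0$.
\end{corollary}

In particular, the statement of~\cite{MS} is true verbatim when every node below
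the root has a new free variable, since then $T'=T_0$ for all cuts. The only part
of it that we have not proved in general is the necessity of (c) for all cuts,
which Proposition~\ref{prop:counter} refutes.

One might hope to repair (c) just by restricting it to the cuts with $T'=T_0$.
This condition is too weak. In the trees of Proposition~\ref{prop:counter}, let
$t_v$ consist instead of three unary atoms on $y_v$, $y_{v'}$, and $y_{v''}$, and
let $s_v$ consist of three binary atoms joining these variables to $z_v$. Then
(a) and (b) hold. In a cut with $T'=T_0$, all border nodes are of the form $t_v$,
so its graph has no edges. However, if $T'$ consists of the root and all $t_v$,
then $G_\sigma$ contains the $m\times m$ grid, and evaluation is $\wone$-hard by
Lemma~\ref{lem:c}.

Finally, the proofs of Lemma~\ref{lem:cut} and Theorem~\ref{thm:alg} do not use
simplicity. Conditions (a) and \cstar, as stated here, are therefore sufficient
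for arbitrary wdPTs, including those that arise from well-designed SPARQL
queries. Our lower bounds do need simplicity, because they choose the relation of
each atom independently.

\end{document}
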